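# Exact summation of the stationary phase corrections in the bosonized Nambu–Jona-Lasinio model with 't Hooft interaction

Claude

*Autonomous unpublished manuscript*

**Abstract**

Bosonization of the three-flavour Nambu–Jona-Lasinio model with the 't Hooft interaction leaves a cubic integral over eighteen auxiliary fields. Its contribution to the mesonic action has so far been calculated to two loops. We evaluate it exactly for arbitrary meson fields, both as a single Bessel integral and as an everywhere convergent series in four chiral invariants. The result is the Borel sum of the loop expansion. The expansion itself diverges factorially, and its published two-loop term has to be corrected. We obtain the gap equations, the condensates and the masses of the scalar and pseudoscalar nonets to all orders in the auxiliary-field loops.

PACS number(s): 12.39.Fe, 11.30.Rd, 11.30.Qc

## 1. Introduction

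The Nambu–Jona-Lasinio (NJL) model [1] with the 't Hooft determinant [2] describes both the spontaneous breaking of chiral symmetry and the explicit breaking of $U_A(1)$. Its bosonization was given by Reinhardt and Alkofer [3]. It requires an integration over auxiliary fields which enter the action cubically, and they carried it out at leading order of the stationary phase approximation.

The one-loop term was studied in [4]. In [5,6] the corrections were organized as a loop expansion around the critical point that is regular at vanishing six-quark coupling. The exact evaluation by Airy functions, available in one dimension, was found not to extend to the eighteen fields. Osipov, Hiller, Moreira and Blin [7] then calculated the effect of the two-loop term on the meson spectra. They found it small and concluded that the expansion converges well. Extensions of the model [8,9] treat the auxiliary fields at leading order, and we know of no calculation beyond two loops.

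Here we do the integral exactly, in the regularization of [6,7]. The results are the following.

(i) For any meson field the integral reduces to one dimension, eq. (10). It also equals the convergent series (11), which has an explicit truncation error.

(ii) This function is the Borel sum of the loop expansion. It gives an exact bosonization of the regularized quark vertices, so the singular critical points are not needed for that purpose.

(iii) The loop expansion diverges for every nonzero cutoff, at a rate that we determine. The two-loop term of [5–7] is correct only at zero meson field, and we give its replacement.

(iv) The gap equations and all eighteen meson masses follow to all orders from the series (11).

Integrating a $3\times3$ matrix row by row is familiar from the $SU(3)$ one-link integral. Eriksson, Svartholm and Skagerstam [10] obtained for that integral a Bessel representation and a fourfold series, and ours are analogues of these. Summing a cubic perturbation at imaginary coupling goes back to [11], and the control of large orders by neighbouring saddles is a general principle [12].

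Section 2 contains the evaluation of the integral and its relation to the loop expansion. The gap equations, masses and decay constants are derived in section 3. Section 4 discusses the size of the corrections, and section 5 concludes. Two estimates are proved in the appendices.

## 2. The bosonized Lagrangian

### 2.1 The auxiliary-field integral

The model is

$$
{\cal L}=\bar q(i\gamma^\mu\partial_\mu-m)q+\frac G2\left[(\bar q\lambda_aq)^2+(\bar qi\gamma_5\lambda_aq)^2\right]+\kappa\,(\det\bar qP_Lq+\det\bar qP_Rq),\tag{1}
$$

with $G>0$, $\kappa<0$ and ${\rm tr}\,\lambda_a\lambda_b=2\delta_{ab}$, $a=0,\dots,8$. Bosonization [3,5] replaces it by $\bar q(i\gamma^\mu\partial_\mu-M-\sigma-i\gamma_5\phi)q+{\cal L}_r$, where

$$
{\cal L}_r=s_a(\sigma_a+\Delta_a)+p_a\phi_a+\frac G2(s_a^2+p_a^2)+\frac{\kappa}{64}\left[\det(s+ip)+\det(s-ip)\right].\tag{2}
$$

Here $M$ is the constituent mass matrix, $\Delta=M-m$, and $s=s_a\lambda_a$, with the same notation for the other fields. The fields $s,p$ are to be integrated out. Introduce the dimensionless complex matrices

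$$
W=-\frac{\kappa}{16G}(s+ip),\qquad X=\frac{\kappa}{16G^2}(\Delta+\sigma+i\phi).\tag{3}
$$

Then ${\cal L}_r=(64G^3/\kappa^2)S$, with

$$
S=|W|^2-2\langle X,W\rangle-C(W),\qquad C(W)=\det W+\det W^\dagger,\tag{4}
$$

where $\langle X,W\rangle={\rm Re\,tr}\,X^\dagger W$ and $|W|^2=\langle W,W\rangle$. We regard these as polynomials on $\mathbb R^{18}$ and extend them holomorphically. When a contour is rotated, all eighteen coordinates are multiplied by the same complex number.

Since ${\cal L}_r$ has no derivatives, the functional integral factorizes over space-time cells. As in [6,7], their volume is $\Omega=(2\pi/\lambda)^4$, with $\lambda$ a cutoff. The weight of one cell is $e^{i\Omega{\cal L}_r}=e^{-S/t}$, where

$$
t=i\epsilon,\qquad \epsilon=\frac{\kappa^2}{64G^3}\left(\frac{\lambda}{2\pi}\right)^4.\tag{5}
$$

The expansion parameter of [7] is $\zeta=2\epsilon$.

For ${\rm Re}\,\gamma>0$ put $t=-\gamma^{-3}$, with $\arg t=\pi-3\arg\gamma$, and integrate along $W=iY/\gamma$, $Y\in\mathbb R^{18}$:

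$$
Z(X;t)=\int\frac{dW}{(\pi t)^9}\,e^{-S/t}=\gamma^9\int\frac{dY}{\pi^9}\exp\left[-\gamma|Y|^2-2i\gamma^2\langle X,Y\rangle+iC(Y)\right].\tag{6}
$$

The integral converges absolutely. It is entire in $X$ and analytic in $t$ for $-\pi/2<\arg t<5\pi/2$. The physical value of $t$ occurs twice:

- At $\arg t=\pi/2$ the contour is $e^{i\pi/3}\mathbb R^{18}$. We reserve the notation $Z(X;i\epsilon)$ for this value. Section 2.3 shows that it is the contribution of the regular critical point.
- The limit $\arg t\to5\pi/2$ gives the real contour, with the usual Gaussian damping.

The rotated contour loses no information about the quarks. For real $\gamma^2X$, eq. (6) is the Fourier transform of a Schwartz function. Fourier inversion gives, for $B\in(i/\gamma)\mathbb R^{18}$,

$$
\int_{\gamma^{-2}\mathbb R^{18}}\frac{dX}{(-\pi t)^9}\,Z(X;t)\,e^{-2\langle X,B\rangle/t}=e^{-[\,|B|^2-C(B)]/t}.\tag{7}
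$$

This may be differentiated any number of times at $B=0$. It therefore also holds when $B$ is given by (3) with the commuting nilpotent entries $s_a=\bar q\lambda_aq$, $p_a=\bar qi\gamma_5\lambda_aq$.

At $t=i\epsilon$ the exponential on the left is then the Yukawa coupling, and the right side is the exponential of the four- and six-quark vertices in (1). Thus $Z(X;i\epsilon)$ bosonizes these vertices exactly in every cell, with the mesons integrated along $e^{-i\pi/3}\mathbb R^{18}$.

Following [5–7], we assign the modulus of $Z$ to the measure and its phase to the action:

$$
{\cal L}_{\rm eff}=\frac1\Omega\arg Z(X;i\epsilon)=-\frac{64G^3}{\kappa^2}E(X),\qquad E={\rm Re}\,(t\ln Z)\big|_{t=i\epsilon}.\tag{8}
$$

The choice of branch changes only an additive constant. Possible zeros of $Z$ are treated in Appendix B.

### 2.2 Exact evaluation

Define four invariants of $SU(3)_L\times SU(3)_R$ by

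$$
e_0=\det X+\det X^\dagger,\qquad P(p)=\det(p+XX^\dagger)=p^3+e_1p^2+e_2p+e_3.\tag{9}
$$

Our main result has two forms. For $t=-\tau<0$ and any $c>0$,

$$
Z=\frac2\tau\int_{c-i\infty}^{c+i\infty}\frac{dp}{2\pi i}\,\frac{e^{(1+p-e_0/p)/\tau}}{p\sqrt{P(p)}}\,K_1\!\left(\frac{2\sqrt{P(p)}}{\tau p}\right),\tag{10}
$$

where $\sqrt P>0$ for $p>0$. For every $t$ in the sector of analyticity,

$$
\boxed{\;Z=\sum_{n_0,\dots,n_3\ge0}F_{a,b}(t)\prod_{\mu=0}^3\frac{(e_\mu/t)^{n_\mu}}{n_\mu!},\qquad
\begin{aligned}a&=3+n_0+n_1+2n_2+3n_3,\\ b&=2+n_0+n_2+2n_3.\end{aligned}\;}\tag{11}
$$

The coefficients are Tricomi functions,

$$
F_{a,b}(t)=F_{b,a}(t)=\frac1{\Gamma(a)}\int_0^\infty\frac{\rho^{a-1}e^{-\rho}\,d\rho}{(1-t\rho)^b},\qquad0<\arg t<2\pi,\tag{12}
$$

continued analytically to other values of $\arg t$.

**Derivation of (10).** By chiral invariance take $X={\rm diag}(x_1,x_2,x_3)$ with complex entries, and put $\xi_k=|x_k|^2$. For $t=-\tau$, rescale $Y\to\gamma^{-1/2}Y$ in (6). Let $y_1,y_2,w$ be the rows of $Y$, and let $j_k$ be the rows of $X/\sqrt\tau$. The cubic term becomes $i\sqrt\tau\,(y_1\cdot y_2\times w+{\rm c.c.})$, which is linear in each row.

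The integral over $y_1$ gives $\exp(-|\bar j_1-\sqrt\tau\,y_2\times w|^2)$. Put $\rho=|w|^2$ and $v=1+\tau\rho$. The integral over $y_2$ is now Gaussian, with the matrix $v-\tau w\bar w^T$ of determinant $v^2$. The two integrations together give

$$
\frac1{v^2}\exp\left\{-|j_1|^2+(-i\bar j_2+\sqrt\tau\,w\times j_1)^T\,\frac{1+\tau w\bar w^T}{v}\,(-ij_2+\sqrt\tau\,\bar w\times\bar j_1)\right\}.
$$

Multiplying out, with $f=\bar x_3+x_1x_2/v$,

$$
Z=\int\frac{d^6w}{\pi^3v^2}\exp\left[-\rho-\frac{\xi_1+\xi_2}{\tau v}-\frac{\xi_1|w_1|^2+\xi_2|w_2|^2}{v}-\frac{i}{\sqrt\tau}(fw_3+{\rm c.c.})\right].\tag{13}
$$

Treat $v>0$ for the moment as a parameter. The integral over the sphere $|w|^2=\rho$ has a Gaussian Laplace transform in $\rho$. Inverting that transform gives

$$
\int\frac{d^6w}{\pi^3}\,\delta(\rho-|w|^2)\,e^{-(\xi_1|w_1|^2+\xi_2|w_2|^2)/v-i(fw_3+{\rm c.c.})/\sqrt\tau}
=\int\frac{ds}{2\pi i}\,\frac{e^{s\rho-|f|^2/(\tau s)}}{s(s+\xi_1/v)(s+\xi_2/v)}.\tag{14}
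$$

Here $|f|^2=\xi_3+e_0/v+\xi_1\xi_2/v^2$, and the contour is any vertical line in ${\rm Re}\,s>0$.

The right side of (14) vanishes for $\rho<0$. We may therefore set $\rho=(v-1)/\tau$ and integrate over all $v>0$. With $s=p/v$ and ${\rm Re}\,p=c$, this yields

$$
Z=\frac1\tau\int_0^\infty dv\int\frac{dp}{2\pi i}\,\frac{e^{(1+p-e_0/p)/\tau}\,e^{-\alpha v-\beta/v}}{p(p+\xi_1)(p+\xi_2)},\qquad
\alpha=\frac{p+\xi_3}{\tau p},\quad\beta=\frac{(p+\xi_1)(p+\xi_2)}{\tau p}.\tag{15}
$$

On the contour ${\rm Re}\,\alpha\ge1/\tau$ and ${\rm Re}\,\beta>0$, and the prefactor is $O(|p|^{-3})$. The double integral thus converges absolutely, and we may integrate over $v$ first. The formula

$$
\int_0^\infty e^{-\alpha v-\beta/v}\,dv=2\sqrt{\beta/\alpha}\;K_1(2\sqrt{\alpha\beta})\tag{16}
$$

gives (10).

**Derivation of (11).** Choose $c$ so large that $\sum_{k=1}^3e_k/c^k\le1/2$. Use (16) again, now with $\alpha=P/(\tau p^3)$ and $\beta=p/\tau$, whose product is unchanged. Eq. (10) becomes

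$$
Z=\frac1\tau\int_0^\infty dv\int\frac{dp}{2\pi i\,p^3}\exp\frac1\tau\left[1-v+p\,\frac{v-1}{v}-\frac{e_0}p-v\left(\frac{e_1}p+\frac{e_2}{p^2}+\frac{e_3}{p^3}\right)\right].\tag{17}
$$

The exponent is linear in the invariants. Expand in them; our choice of $c$ gives dominated convergence.

A given term contains $p^{-a}v^{n_1+n_2+n_3}$. Its $p$ integral vanishes for $v<1$. For $v=1+\tau\rho>1$ it replaces $p^{-a}$ by $(\rho/v)^{a-1}/\Gamma(a)$. The remaining power of $v$ is $v^{-b}$, which proves (11) for $t<0$.

Near any other $t$, deform a bounded part of the contour in (12) so that it avoids the pole. This gives a locally uniform bound $|F_{a,b}|\le{\rm const}^{\,a+b}$. The series therefore converges locally uniformly for all $e_\mu$ and all $\arg t$, and (11) follows by analytic continuation.

**Consequences.** At the physical point $|F_{a,b}(i\epsilon)|\le1$. Keeping only the terms with $\sum n_\mu\le L$ in (11) causes an error of at most

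$$
\sum_{n>L}\frac{R^n}{n!},\qquad R=\frac{|e_0|+e_1+e_2+e_3}{\epsilon}.\tag{18}
$$

Let $Z_\mu$ be the series (11) with $(a,b)$ shifted by $(1,1)$, $(1,0)$, $(2,1)$, $(3,2)$ for $\mu=0,1,2,3$ respectively. Let $Z_{\mu\nu}$ be the series with both shifts applied. Then

$$
E_\mu\equiv\frac{\partial E}{\partial e_\mu}={\rm Re}\,\frac{Z_\mu}Z,\qquad
E_{\mu\nu}\equiv\frac{\partial^2E}{\partial e_\mu\partial e_\nu}={\rm Re}\,\frac{ZZ_{\mu\nu}-Z_\mu Z_\nu}{tZ^2}.\tag{19}
$$

The series also gives the integral over the real contour. Continuing to $\arg t=5\pi/2$ adds to each $F_{a,b}$ the residue of the integrand of (12) at $\rho=1/t$, multiplied by $2\pi i$.

At $X=0$ the added term is $i\pi(2t-1)t^{-4}e^{-1/t}$, whose modulus exceeds $\pi/\epsilon^4$. So $Z(X;i\epsilon)$ is not an approximation to the real integral. Its use is justified by the identity (7).

### 2.3 The loop expansion

The critical points of $S$ solve $W=X+{\rm adj}\,W^\dagger$. We call a critical point real if it lies in $\mathbb R^{18}$. Around a real critical point $W_0$, which a chiral rotation brings to the form ${\rm diag}(w_1,w_2,w_3)$,

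$$
S(W_0+Y)=S_0+Q(Y)-C(Y),\qquad Q=|Y|^2-2\,{\rm Re}\sum_kw_k(Y_{ii}Y_{jj}-Y_{ij}Y_{ji}).\tag{20}
$$

Here and below $(i,j,k)$ denotes three distinct indices.

Let ${\cal D}$ be the set of fields $X$ for which there is such a point with $Q$ positive definite. The Hessian of $S$ is affine in $W$, so it is positive on a convex set, and the point is unique. It is the regular root of [3,5].

The set ${\cal D}$ contains all $X$ with operator norm $\|X\|<1/4$. To see this, choose $r<1/2$ with $r-r^2=\|X\|$. The map $W\mapsto X+{\rm adj}\,W^\dagger$ sends the ball $\|W\|\le r$ into itself and hence has a fixed point there. At that point $Q\ge(1-2r)|Y|^2$.

For $X\in{\cal D}$, move the contour in (6) to $W=\theta W_0+iY/\gamma$, $0\le\theta\le1$. The cubic part of the exponent remains $iC(Y)$. The quadratic part is $-\gamma[(1-\theta)|Y|^2+\theta Q]$, which gives Gaussian decay throughout. The $\theta$ derivative of the integrand is a total derivative in $Y$, so the integral does not change. Since $C$ is odd,

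$$
e^{S_0/t}Z=\gamma^9\int\frac{dY}{\pi^9}\,e^{-\gamma Q(Y)}\cos C(Y).\tag{21}
$$

Expanding the cosine generates the loop expansion. The Taylor remainder of $\cos C$ is at most $C^{2L}/(2L)!$, and therefore

$$
\Big|e^{S_0/t}Z-\sum_{n<L}z_nt^n\Big|\le\frac{z_L|t|^L}{(\cos\arg\gamma)^{9+3L}},\qquad z_n=\int\frac{dY}{\pi^9}\,e^{-Q}\frac{C^{2n}}{(2n)!}.\tag{22}
$$

At $X=0$ we have $Z=F_{3,2}$, so $z_n=\frac12(n+1)(n+2)!$. In general $Q\ge q|Y|^2$ for some $q>0$, and $z_n$ is at most $q^{-9-3n}$ times this value.

Watson's theorem [13] applies to a function that is analytic in a sector of opening greater than $\pi$ and whose remainders are bounded there by ${\rm const}^{L+1}L!\,|t|^L$. It states that the function is the Borel sum of its expansion along the bisector. Eq. (22) supplies this bound for all $|t|$ in the sector $|\arg t-\pi/2|\le3\pi/4$. Hence $Z(X;i\epsilon)$ is the Borel sum of the loop expansion for every $X\in{\cal D}$ and $\epsilon>0$.

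Write formally $\ln\sum z_nt^n=\sum c_nt^n$, so that $c_n$ collects the connected graphs with $n+1$ loops. Then

$$
{\cal L}_{\rm eff}\simeq\frac{64G^3}{\kappa^2}\left(S_0+c_1\epsilon^2-c_3\epsilon^4+\dots\right).\tag{23}
$$

In Appendix A we prove that, for every $X\in{\cal D}$,

$$
\frac{z_0\,c_n}{z_n}\to1,\qquad\left(\frac{c_n}{n!}\right)^{1/n}\to\frac1A,\tag{24}
$$

where $A>0$ is the smallest value of $S-S_0$ at the other real critical points. The series (23) thus has zero radius of convergence.

For an $SU(3)$ symmetric vacuum, $W_0=-\omega\mathbb 1$ with $0<\omega<1/2$, and

$$
A=(1+\omega)(1-2\omega)^2.\tag{25}
$$

In the notation of [7], $\omega=\kappa h/(16G)$. The divergence is governed by a pair of critical points with a nonzero pseudoscalar component.

### 2.4 The two-loop term

The coefficient $c_1$ equals $\langle|\det Y|^2\rangle+{\rm Re}\langle(\det Y)^2\rangle$, averaged with the weight $e^{-Q}$. Let $D$ be the symmetric matrix with $D_{ij}=w_k$ and $D_{ii}=0$, and put $r_k=(1-|w_k|^2)^{-1}$. The propagators following from (20) are

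$$
\langle Y_{mm}\bar Y_{nn}\rangle=U_{mn},\quad\langle Y_{mm}Y_{nn}\rangle=V_{mn},\quad\langle|Y_{ij}|^2\rangle=r_k,\quad\langle Y_{ij}Y_{ji}\rangle=-\bar w_kr_k,
$$

with $U=(1-\bar DD)^{-1}$ and $V=U\bar D$. The tadpole attached to $Y_{kk}$ is $\ell_k=V_{ij}+\bar w_kr_k$. Wick's theorem gives

$$
\begin{aligned}
c_1={}&{\rm per}\,U+\sum_kU_{kk}r_k^2+2r_1r_2r_3+\ell^TU\bar\ell\\
&+{\rm Re}\Big[{\rm per}\,V+\sum_kV_{kk}\bar w_k^2r_k^2-2\prod_k\bar w_kr_k+\ell^TV\ell\Big],
\end{aligned}\tag{26}
$$

where "per" denotes the permanent. For small fields this is $6+12|W_0|^2+12\,C(W_0)+\dots$. Since $|W_0|^2=e_1+3e_0+\dots$,

$$
c_1=6+12e_1+48e_0+O(X^4).\tag{27}
$$

The series (11) gives these three numbers independently (see section 4).

The two-loop Lagrangian of [5–7] corresponds instead to

$$
\tilde c_1=\frac{6\,(T_1^3+6T_1T_2+8T_3)}{N(N+2)(N+4)},\qquad N=18,\qquad T_k={\rm tr}\,(1+H)^{-k},
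$$

where $1+H$ is the matrix of $Q$. From (20), ${\rm tr}\,H=0$ and ${\rm tr}\,H^2=8|W_0|^2$. Hence $T_k=N+4k(k+1)e_1+\dots$, and

$$
\tilde c_1=6+\tfrac{44}5\,e_1+O(X^3).\tag{28}
$$

This differs from (27) already in the mass term. The reason can be seen in eq. (30) of [6], where the sixth moment of the Gaussian weight is represented by an isotropic tensor. That is valid only for $H=0$.

### 2.5 The heat kernel contribution

We take the quark determinant from [7], truncated at the second heat kernel coefficient. With $\Sigma=M+\sigma+i\phi$ it can be written, up to a constant, as

$$
{\cal L}_{HK}=\frac1{4g^2}\,{\rm tr}\left[\partial_\mu\Sigma\,\partial^\mu\Sigma^\dagger+2\mu^2\Sigma\Sigma^\dagger-(\Sigma\Sigma^\dagger)^2\right],\tag{29}
$$

where

$$
g^2=\frac{4\pi^2}{N_cI_1},\qquad\mu^2=\frac{I_0}{I_1}+\frac13\,{\rm tr}M^2.
$$

The quark loop integrals $I_0$ and $I_1$ are the flavour averages of $\Lambda^2-M_i^2\ln(1+\Lambda^2/M_i^2)$ and $\ln(1+\Lambda^2/M_i^2)-\Lambda^2/(\Lambda^2+M_i^2)$, respectively. They are held fixed when the fields are varied. The mesonic Lagrangian is ${\cal L}_{HK}+{\cal L}_{\rm eff}$.

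## 3. Gap equations, condensates and meson spectra

### 3.1 Gap equations and condensates

In the vacuum $X$ is diagonal, with real entries $x_i=\kappa\Delta_i/(16G^2)$, $i=u,d,s$. In terms of the derivatives (19), define

$$
\alpha_k=E_1+x_k^2E_2,\qquad\beta_k=x_kE_0+x_ix_j(E_2+x_k^2E_3).\tag{30}
$$

The chain rule gives $\partial E/\partial x_i=2(x_i\alpha_k+x_j\beta_k)$, so that

$$
H_i\equiv2\,\frac{\partial{\cal L}_{\rm eff}}{\partial\Delta_i}=-\frac{\Delta_i\alpha_k+\Delta_j\beta_k}G.\tag{31}
$$

Requiring the terms linear in $\sigma$ to vanish gives the gap equations. Differentiating with respect to $m_i$ gives the unsubtracted condensates:

$$
H_i+\frac{2M_i}{g^2}(\mu^2-M_i^2)=0,\qquad\langle\bar q_iq_i\rangle=\frac{H_i}2.\tag{32}
$$

The quantity $H_i$ is the all-order counterpart of $h_i+2c_i$ in [7].

### 3.2 Meson masses

Consider first off-diagonal fluctuations $X_{ij}=y$, $X_{ji}=y'$. They change the squared norm of the $ij$ block by $|y|^2+|y'|^2$, and its determinant by $-yy'$. To second order,

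$$
\delta E=\alpha_k(|y|^2+|y'|^2)-2\beta_k\,{\rm Re}\,yy',
$$

with $y'=\bar y$ for scalars and $y'=-\bar y$ for pseudoscalars. Adding the contribution of (29) gives the squared masses

$$
\frac{g^2}G(\alpha_k\mp\beta_k)-2\mu^2+2(M_i^2+M_j^2\pm M_iM_j),
$$

where the upper signs refer to scalars. We eliminate $\mu^2$ with the sum of the gap equations for $i$ and $j$, and obtain

$$
m^2_{P}=\frac{g^2}G(\alpha_k+\beta_k)\,\frac{m_i+m_j}{M_i+M_j},\qquad m^2_{S}=m^2_{P}+4M_iM_j-\frac{2g^2}G\beta_k.\tag{33}
$$

The pair $(ij)=(ud)$ gives $\pi$ and $a_0$. The pairs $(us)$ and $(ds)$ give $K$ and $K_0^*$.

At leading order $\alpha_k=1/(1-\omega_k^2)$ and $\beta_k=-\omega_k/(1-\omega_k^2)$, with $\omega_k=-w_k$. Eq. (33) then reproduces the leading order pion and kaon masses of [7].

For diagonal pseudoscalar fluctuations $x_i\to x_i+iy_i$ one has $\delta\xi_i=y_i^2$ and $\delta e_0=-2\sum_{i<j}x_ky_iy_j$. Thus

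$$
\delta E=\sum_i\frac{y_i^2}{2x_i}\frac{\partial E}{\partial x_i}-E_0\,x_ux_dx_s\Big(\sum_i\frac{y_i}{x_i}\Big)^2.
$$

Using (32), the mass matrix of $\pi^0,\eta,\eta'$ in the flavour basis is

$$
(m_P^2)_{mn}=-\frac{g^2H_mm_m}{M_m\Delta_m}\,\delta_{mn}-\frac{g^2\kappa E_0}{16G^3}\,\frac{\Delta_u\Delta_d\Delta_s}{\Delta_m\Delta_n}.\tag{34}
$$

For the diagonal scalars one reads off directly

$$
(m_S^2)_{mn}=(6M_m^2-2\mu^2)\,\delta_{mn}+\frac{g^2}{2G}\left[\sum_{\mu,\nu}E_{\mu\nu}\frac{\partial e_\mu}{\partial x_m}\frac{\partial e_\nu}{\partial x_n}+\sum_\mu E_\mu\frac{\partial^2e_\mu}{\partial x_m\partial x_n}\right].\tag{35}
$$

The anomaly term in (34) has rank one to all orders, as in the Witten–Veneziano mass matrix [14]. In the chiral limit eight pseudoscalars are therefore massless, and $m_{\eta'}^2=-3g^2\kappa ME_0/(16G^3)$.

### 3.3 Weak decay constants

The decay constants are fixed by (29) and keep the form $f_{ij}=(M_i+M_j)/(2g)$. Eq. (31) gives $H_i+H_j=-(\Delta_i+\Delta_j)(\alpha_k+\beta_k)/G$. Together with (33) this yields

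$$
f_{ij}^2\,m_P^2=-\frac12(m_i+m_j)\,\langle\bar q_iq_i+\bar q_jq_j\rangle\left(1+\frac{m_i+m_j}{\Delta_i+\Delta_j}\right).\tag{36}
$$

The Gell-Mann–Oakes–Renner relation [15], checked in [7] at two loops by computer algebra, thus holds at every $\lambda$ with the same correction factor.

## 4. Size of the corrections and discussion

The size of the corrections is most easily seen in the two lowest vertices. Let $\Pi=\Sigma-m$, and let a circle denote the value at $X=0$. Then

$$
{\cal L}_{\rm eff}={\rm const}-\frac{E_1^\circ}{4G}\,{\rm tr}\,\Pi\Pi^\dagger-\frac{\kappa E_0^\circ}{64G^3}(\det\Pi+\det\Pi^\dagger)+O(\Pi^4),
$$

with $E_1^\circ={\rm Re}\,(F_{4,2}/F_{3,2})$ and $E_0^\circ={\rm Re}\,(F_{4,3}/F_{3,2})$.

The functions (12) obey $F_{a+1,b}-F_{a,b}=bt\,F_{a+1,b+1}$. It is classical [16] that, for $a,b>0$ and $t\notin[0,\infty)$, the resulting continued fraction converges and is a Stieltjes transform:

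$$
\frac{F_{a+1,b}}{F_{a,b}}=\cfrac1{1-\cfrac{bt}{1-\cfrac{(a+1)t}{1-\cfrac{(b+1)t}{1-\cfrac{(a+2)t}{1-\cdots}}}}}=\int_0^\infty\frac{d\nu(\rho)}{1-t\rho},\tag{37}
$$

where $\nu$ is a probability measure. Taking $(a,b)=(3,2)$ and using the recurrence once more, we find

$$
E_1^\circ=\int\frac{d\nu}{1+\epsilon^2\rho^2},\qquad E_0^\circ=\frac12\int\frac{\rho\,d\nu}{1+\epsilon^2\rho^2}.\tag{38}
$$

The moments of $\nu$ follow from $F_{4,2}/F_{3,2}=1+\frac t3\,\partial_t\ln F_{3,2}$. They are $1$, $2$, $12$, $96$, $912$, $9792$, $115776$, $1484352,\dots$, and so

$$
\begin{aligned}
E_1^\circ&\simeq1-12\epsilon^2+912\epsilon^4-115776\epsilon^6+\dots,\\
E_0^\circ&\simeq1-48\epsilon^2+4896\epsilon^4-742176\epsilon^6+\dots
\end{aligned}\tag{39}
$$

The two-loop coefficients agree with (27).

Eq. (38) shows that both factors decrease monotonically with the cutoff. By (12), $F_{4,2}/F_{3,2}\to1/3$ as $\epsilon\to\infty$. For every $\lambda>0$ we therefore have

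$$
\tfrac13<E_1^\circ<1,\qquad0<E_0^\circ<1.\tag{40}
$$

The effective four-quark coupling $G/E_1^\circ$ always lies between $G$ and $3G$. The anomaly vertex is weakened but never changes sign, although its two-loop approximation does so at $\epsilon=1/\sqrt{48}$.

The numbers in the following tables come from elementary arithmetic on the formulae above and on the parameters listed in [7].

**Table 1.** The parameter sets of [7] with $\lambda\ne0$, in our variables. The value of $A$ is given for the two sets in which $X$ is almost $SU(3)$ symmetric.

| set | $\epsilon$ | $x_u$ | $x_s$ | $R$ | $A$ |
|---|---|---|---|---|---|
| b | 0.072 | −0.175 | −0.176 | 1.5 | 0.56 |
| d | 0.096 | −0.241 | −0.242 | 2.2 | 0.43 |
| f | 0.037 | −0.139 | −0.204 | 2.4 | – |

All three vacua lie in ${\cal D}$, and Appendix B shows that $Z\ne0$ at each of them. By (18), truncating (11) at $L=15$ gives $Z$ there with an error below $10^{-6}$.

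**Table 2.** Partial sums of (39) and the exact values at $\epsilon=0.1$, close to set (d). The last column follows from (37), which gives $F_{4,2}/F_{3,2}=0.9246+0.1473\,i$.

| | tree | 2 loops | 4 loops | 6 loops | all orders |
|---|---|---|---|---|---|
| $E_1^\circ$ | 1 | 0.880 | 0.971 | 0.855 | 0.925 |
| $E_0^\circ$ | 1 | 0.520 | 1.010 | 0.267 | 0.736 |

The estimate $\zeta^2/2\approx0.02$ made in [7] for this set leaves out the number of Wick contractions. For the anomaly vertex the two-loop term is $12\zeta^2$, and the four-loop term is already larger. The exact correction is $-26\%$, and none of the truncations comes close to it. The formula (28) gives $E_1^\circ=0.912$, which is near the exact value only by accident.

Table 2 refers to $X=0$, where $A=1$. In the broken vacuum $A$ is about half as large, so the asymptotic growth of the series is faster there.

## 5. Conclusions

We have integrated out the auxiliary fields of the NJL model with the 't Hooft interaction exactly, for arbitrary flavour breaking and arbitrary meson fields. The result, eqs. (10) and (11), is the Borel sum of the expansion around the regular critical point. It reproduces the regularized quark vertices exactly and gives the gap equations and both meson nonets to all orders, eqs. (32)–(35).

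Two statements of the earlier work have to be revised. The loop expansion does not converge, and its two-loop coefficient is (26). The convergent series (11) takes the place of that expansion at any value of the cutoff.

The mass formulae retain the other approximations of [7]: the cell regularization, the assignment of $|Z|$ to the measure, the truncated heat kernel, and the tree approximation for the mesons. We have not refitted the parameters to the observed spectrum, and we make no claim about the global stability of the vacuum. The eight-quark terms introduced for that purpose [8] are not linear in the rows of $W$ and require a separate treatment.

## Appendix A. Large orders

Use polar coordinates adapted to $Q$ in (22). Then

$$
\frac{z_n}{z_0}=q_nm_n,\qquad q_n=\frac{\Gamma(3n+9)}{8!\,(2n)!},
$$

where $m_n$ is the mean of $C^{2n}$ on the ellipsoid $Q=1$. By Stirling's formula, the ratio of $q_n$ to $(27/4)^nn!\,n^{15/2}$ tends to a positive constant. Also $m_n^{1/n}\to C_*^2$, where $C_*$ is the maximum of $C$ on the ellipsoid. Hence $(z_n/n!)^{1/n}\to27C_*^2/4$.

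Along a ray $W_0+r\hat Y$ with $Q(\hat Y)=1$ we have $S-S_0=r^2-r^3C(\hat Y)$. The real critical points other than $W_0$ therefore correspond to the critical points of $C$ on the ellipsoid with $C>0$. At these points $S-S_0=4/(27C^2)$, and the smallest such value is $A=4/(27C_*^2)$.

To pass to the logarithm we use a standard argument for rapidly growing series [17]. Put $a_n=z_n/z_0$. Hölder's inequality gives $m_km_{n-k}\le m_n$, so

$$
\delta_n\equiv\sum_{k=1}^{n-1}\frac{a_ka_{n-k}}{a_n}\le{\rm const}\sum_{1\le k\le n/2}k^{15/2}\binom nk^{-1}\longrightarrow0.
$$

The limit follows by dominated convergence, since $\binom nk\ge2^k$ in this range.

The coefficients of the logarithm obey $c_n=a_n-\sum_{k=1}^{n-1}(k/n)\,c_ka_{n-k}$. Since eventually $\delta_n\le1/2$, induction gives $|c_n|\le Ka_n$ for some constant $K\ge2$. Then $|c_n/a_n-1|\le K\delta_n$, which proves (24).

For (25), let $X=x\mathbb 1$ with $x=-\omega(1+\omega)$. Any solution of $W=x+{\rm adj}\,W^\dagger$ commutes with $W^\dagger$ and can be diagonalized unitarily. Its eigenvalues obey $w_i=x+\bar w_j\bar w_k$, and hence

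$$
|w_i|^2-x\bar w_i=\overline{\det W}.
$$

Thus they have a common imaginary part, and their real parts take at most two values.

If $w_1=w_2\ne w_3$, subtracting two of the equations gives $w_1=-1$, and then $w_3=1+x$. If all three are equal, they solve $w=x+\bar w^2$. At any critical point $S=-|W|^2+2C(W)$. The complete list, apart from $W_0$, is:

| eigenvalues | $S-S_0$ |
|---|---|
| all equal to $1+\omega$ | $(1+2\omega)^3$ |
| $-1,\ -1,\ 1+x$ | $(1+\omega)(1-\omega)^3$ |
| all equal to $-\frac12\pm i\sqrt{x+3/4}$ | $(1+\omega)(1-2\omega)^2$ |

For $0<\omega<1/2$ the last value is the smallest.

## Appendix B. Zeros of $Z$

For fixed $X\in{\cal D}$, the function $Z(X;i\epsilon)$ has at most finitely many zeros in $\epsilon>0$. By (22) there are none at small $\epsilon$. By (37) and the symmetry in $a,b$, we have $|F_{a,b}|\le|F_{3,2}|$ for all terms of (11). Moreover $F_{3,2}\neq0$, because its imaginary part is positive. Hence $|Z/F_{3,2}-1|\le e^R-1$, which excludes zeros at large $\epsilon$. Analyticity in $\epsilon$ completes the argument.

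We now give a criterion that covers the vacua of Table 1. Assume $e_1<1$, and put $v=1-i\epsilon\rho$. Use (12) with $a$ and $b$ interchanged, and sum (11) over $n_1$ under the integral. This produces the factor $e^{e_1/t}e^{e_1\rho/v}$. Write $v^{-3}e^{e_1\rho/v}=e^{e_1\rho}\chi e^{i\theta}$, where

$$
\chi=|v|^{-3}e^{-e_1\epsilon^2\rho^3/|v|^2},\qquad\theta=3\arctan\epsilon\rho+\frac{e_1\epsilon\rho^2}{|v|^2}.
$$

Let brackets denote the mean with density $(1-e_1)^2\rho\,e^{-(1-e_1)\rho}$. Up to a common nonzero factor, the term $n_0=n_2=n_3=0$ equals $\langle\chi e^{i\theta}\rangle$. Since $\chi\le1$, its modulus is at least $\langle\chi\rangle-\frac12{\rm Var}\,\theta$.

The function $\chi$ is decreasing, so $\langle\chi\rho^{b-2}\rangle/\Gamma(b)\le\langle\chi\rangle(1-e_1)^{2-b}$. Together with $|v|\ge1$, this bounds the sum of all other terms by $\langle\chi\rangle(e^{R'}-1)$, where

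$$
R'=\frac{|e_0|+e_2}{\epsilon(1-e_1)}+\frac{e_3}{\epsilon(1-e_1)^2}.
$$

Put $\bar\epsilon=\epsilon/(1-e_1)$ and $\eta=e_1/(1-e_1)$. From $\chi\ge1-\frac32\epsilon^2\rho^2-e_1\epsilon^2\rho^3$ we get

$$
\langle\chi\rangle\ge1-\bar\epsilon^2(9+24\eta).
$$

From $|\theta'|\le3\epsilon+2e_1\epsilon\rho$ we get

$$
{\rm Var}\,\theta\le{\rm Var}(3\epsilon\rho+e_1\epsilon\rho^2)=\bar\epsilon^2(18+72\eta+84\eta^2).
$$

Therefore $Z\ne0$ whenever $e^{R'}<2$ and

$$
(2-e^{R'})\left[1-\bar\epsilon^2(9+24\eta)\right]>\bar\epsilon^2(9+36\eta+42\eta^2).
$$

For the sets (b), (d) and (f) this inequality reads $0.71>0.08$, $0.30>0.25$ and $0.65>0.02$, respectively.
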